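\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Zp}{\mathbb{Z}_p}

\title[The action of the Morava stabilizer group is finitely determined]{The action of the Morava stabilizer group on the coefficients of Morava $E$-theory is finitely determined}
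\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morava stabilizer group of height $n$ acts on the Lubin--Tate ring $W[[u_1,\dots,u_{n-1}]]$. We characterize this action among all continuous actions of the group on that ring, at every height $n\geq 2$ and every odd prime $p$ not dividing $n$. Any action which agrees with it modulo $p$ and modulo terms of degree $3p^3$ is conjugate to it. In particular, the mod $p$ action has only one lift to $W$, up to conjugacy. More precisely, the action is singled out by its quadratic terms and two ramification conditions, neither of which mentions a formal group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automorphism group of a formal group law of finite height acts on the Lubin--Tate ring by very complicated power series. Calculations in stable homotopy theory usually have to make do with their first few terms. In this paper we prove that a bounded number of terms, taken modulo $p$, already determines the whole integral action up to a change of coordinates. The remaining terms are forced by the multiplication in the group, and the bound does not depend on the height.

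The precise statements are Theorems \ref{thm A} and \ref{thm B}. We first describe earlier work and the reasons for wanting such a result.

\subsection{History of the problem}

Let $\mathbb{G}$ be the Honda formal group law of height $n\geq 2$ over $\mathbb{F}_{p^n}$. Put $G=\Aut(\mathbb{G})$, $W=W(\mathbb{F}_{p^n})$ and $d=n-1$. Lubin and Tate \cite{LT} identified the deformation ring of $\mathbb{G}$ with
\[ A=W[[x_1,\dots,x_d]], \]
and so obtained an action $\rho^{\LT}$ of $G$ on $A$. For this action we take $x_i$ to be the Hazewinkel coordinate $u_i$. Here is some of what is known about $\rho^{\LT}$.
\begin{itemize}
\item Devinatz--Hopkins \cite{DH} and Gross--Hopkins \cite{GH} constructed \emph{Cartier coordinates}. These are power series with unbounded denominators on which $G$ acts linearly.
\item Truncations of the action modulo $p$ were calculated by Chai \cite{Chai}, Henn--Karamanov--Mahowald \cite{HKM}, Kohlhaase \cite{Kohlhaase} and Davis \cite{Davis}, among others. At height $2$, its ramification numbers follow from work of Keating \cite{Keating}.
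\item Salch \cite{Salch} calculated every coefficient of the action at height $2$, as a sum over labelled trees. That paper is the starting point for this one.
\item The invariant prime ideals of $A$ were classified in \cite{OA1} and \cite{Ma}, and the cohomology groups $H^s(G;E_t/p)$ of Morava $E$-theory were proved finite in \cite{OA2}.
\item Peterson and VanKoughnett \cite{PV}, in a project suggested by Hopkins, recalculated the mod $p$ cohomology at height $2$ from a truncation of the action. They ask whether the good behavior of this cohomology constrains the possible actions of $G$.
\end{itemize}
All of this work concerns the one action supplied by the formal group. We allow the action to vary. We know of no published result that characterizes $\rho^{\LT}$ among the actions of $G$ on $A$, or shows that it is isolated among them.

\subsection{Motivations for the problem}

The cohomology $H^*(G;E_*)$, where $E_*=A[u^{\pm1}]$, is the input for calculating the $K(n)$-local homotopy groups of spheres \cite{DH2}. The group $G$ is easy to describe, while the module $E_*$ is not. It is natural to ask how much information in $E_*$ is not already present in $G$. The answer given here is that a finite amount suffices. One consequence is a finite test for any proposed construction of the action, whether by a formula or from geometry. If the construction yields an action of $G$ on $A$ and passes the test, then it yields the Lubin--Tate action.

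A second motivation comes from $p$-adic dynamics. Lubin \cite{Lubin} suggested that sufficiently rich commuting families of power series should be explained by a formal group. Our theorem is a statement of this kind for a noncommutative group acting on a polydisc of any dimension. The proof starts with the group action alone and recovers from it the Dieudonn\'e crystal of the universal deformation.

\subsection{The main results}\label{main results}

Throughout the paper, $p$ is odd and does not divide $n$. An \emph{action} is a continuous action $g\mapsto\rho_g$ of $G$ on $A$ by $W$-algebra automorphisms. We write $(x)$ for the ideal $(x_1,\dots,x_d)$.

\begin{letteredtheorem}\label{thm A}
Let $\rho$ be an action such that
\[ \rho_g(x_i)\equiv\rho^{\LT}_g(x_i) \mod (p)+(x)^{3p^3}\]
for all $g$ and $i$. Then there is a unique $W$-algebra automorphism $h$ of $A$ such that $h\rho_gh^{-1}=\rho_g^{\LT}$ for all $g\in G$.
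\end{letteredtheorem}

We deduce this from a sharper result whose hypotheses do not refer to $\rho^{\LT}$. It requires a few definitions.
\begin{itemize}
\item Let $K=W[1/p]$, with Frobenius $\sigma$, and let $b_1,\dots,b_n$ be the standard row vectors. Define the matrix $\Pi$ by $b_i\Pi=b_{i+1}$ for $i<n$ and $b_n\Pi=pb_1$. Then
\[\DD=\{\gamma\in M_n(K):\sigma(\gamma)\Pi=\Pi\gamma\}\]
is a division algebra, and we identify $G$ with $\DD\cap GL_n(W)$. The ring $W$ embeds in $\DD$ by $\alpha\mapsto\diag(\sigma\alpha,\dots,\sigma^n\alpha)$.
\item Put $\tilde x=(x_1,\dots,x_d,1)$. The \emph{linear action} is $x_i\mapsto(\tilde xg)_i/(\tilde xg)_n$.
\item Put $\lambda_i=p^n-p^i$, $c=p+p^2+\dots+p^n$, and $e_r=c(p^r-1)$. Let $\nu$ be the monomial valuation on $R=A/p$ with $\nu(x_i)=\lambda_i$.
\item A $d\times d$ matrix over a valued field is \emph{pure of valuation $e$} if its entries have valuation at least $e$ and its determinant has valuation $de$.
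\item Fix a $\Zp$-basis $\gamma_1,\dots,\gamma_d$ of the trace zero elements of $W$, and put $g_{a,r}=\exp(p^r\gamma_a)\in G$. For an action $\rho$, let $\Xi_r$ be the $d\times d$ matrix with entries
\[ (\Xi_r)_{al}=\frac{\rho_{g_{a,r}}(x_l)-x_l}{x_l},\]
and let $\overline{\Xi}_r$ be its reduction modulo $p$.
\end{itemize}

\begin{letteredtheorem}\label{thm B}
The Lubin--Tate action satisfies the following two conditions.
\begin{enumerate}
\item[(R1)] It agrees with the linear action modulo $(p)+(x)^3$.
\item[(R2)] For $r=2$ and $r=3$, the matrix $\overline{\Xi}_r$ is pure of valuation $e_r$.
\end{enumerate}
Every action satisfying {\rm(R1)} and {\rm(R2)} is conjugate to $\rho^{\LT}$ by a unique automorphism of $A$. Two such actions which agree modulo $p$ are conjugate by an automorphism which is the identity modulo $p$.
\end{letteredtheorem}

At height $2$, condition (R2) says that $\rho_{g_{1,r}}(x)-x$ has order $1+(p+1)\frac{p^r-1}{p-1}$ modulo $p$ for $r=2,3$. These are two instances of Keating's formula. At every height, the action on the Bott element $u$ can also be recovered; see Corollary \ref{graded}.

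The proof has four steps.
\begin{enumerate}
\item The Lie algebra of $G$ acts on the open unit polydisc. For reasons of dimension it acts transitively, and this produces Cartier coordinates for $\rho$ (Section \ref{sec periods}).
\item Condition (R2) propagates to all $r$ (Section \ref{sec persistence}). It follows that the differential equation of the Cartier coordinates has integral coefficients, and that its $p$-curvature has the same shape as that of the Lubin--Tate crystal (Sections \ref{sec ode} and \ref{sec curvature}).
\item Descending this equation along Frobenius gives a second action with the same reduction modulo $p$. If two actions agree modulo $p^m$, their descents agree modulo $p^{m+1}$ (Section \ref{sec descent}).
\item This contraction forces any two lifts of the mod $p$ action to be conjugate. In particular $\rho$ is conjugate to its own descent, which amounts to Hazewinkel's functional equation (Section \ref{sec proofs}).
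\end{enumerate}

Several of these steps adapt known ideas. Propagation of ramification numbers for one automorphism in one variable is due to Laubie and Sa\"ine \cite{LS}. Frobenius descent of differential equations goes back to Christol and Dwork \cite{CD}, and its integral form is the Cartier transform of \cite{OV} and \cite{Shiho}. The descent in step (3) runs backwards along Mochizuki's renormalized Frobenius \cite{Mochizuki}, or the Higgs--de Rham flow of Lan--Sheng--Zuo \cite{LSZ}. We prove what we need directly. In one variable the integrality in step (2) is automatic, by the bounds of Dwork and Robba \cite{DR}. In several variables it is not, as the vector $(x_1,x_2+x_1^2/p,1)$ shows. This is the main difficulty above height $2$, and the ramification estimates are what overcome it.

Some limits of the results should be noted. The exponent $3p^3$ cannot be lowered to $p$: the linear action agrees with $\rho^{\LT}$ modulo $(p)+(x)^p$, and it has finite image modulo $p$. We do not treat $p=2$ or $p\mid n$. We also do not treat actions on $R$ that are not assumed to lift to $A$.

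\subsection{Conventions}\label{conventions}
\begin{itemize}
\item We write $\mm$ for the maximal ideal of $R$, and $\OO\subset K[[x]]$ for the ring of series converging on the open unit polydisc $\mathbb{D}$. We put $\partial_l=\partial/\partial x_l$, $D_l=x_l\partial_l$ and $x_n=1$. Ring maps and derivations act entrywise on vectors and matrices.
\item For real $P>0$, the valuation $\nu_P$ on $\OO$ is
\[\nu_P\Big(\sum a_kx^k\Big)=\min_k\Big(Pv_p(a_k)+\sum_l\lambda_lk_l\Big).\]
If $f\in A[x_1^{-1},\dots,x_d^{-1}]$ has reduction $\bar f$, then $\nu(\bar f)\geq\nu_P(f)$.
\item Suppose $f\in\OO$ satisfies $\nu_P(f)\geq\theta P-C$ for constants $\theta,C$ and arbitrarily large $P$. Looking at one coefficient at a time, we see that $f\in p^{\lceil\theta\rceil}A$.
\item The symbol $O(e)$ denotes an element or matrix of valuation at least $e$, or an operator raising valuations by at least $e$. Products and inverses of pure matrices are pure. Purity of valuation $e$ is unaffected by adding $O(e')$ with $e'>e$.
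\item We put $P_r=\frac32e_r$. We will often use $e_{r+1}=pe_r+(p-1)c$, $(p-1)c=p^{n+1}-p$, $\lambda_1<c$ and $\lambda_1<2\lambda_d$.
\end{itemize}

\section{Review of the Cartier coordinates of Devinatz, Gross, and Hopkins}

Let $\varphi$ be the $\sigma$-semilinear endomorphism of $K[[x]]$ with $\varphi(x_l)=x_l^p$. For a row vector $s$ put $\Phi(s)=\varphi(s)\Pi$. For $\gamma\in\DD$ we have
\[ \Phi(s\gamma)=\Phi(s)\gamma,\qquad \partial_l\Phi(s)=px_l^{p-1}\Phi(\partial_ls),\qquad \nu_P(\varphi f)=p\,\nu_{P/p}(f).\]

The universal deformation has logarithm $\sum m_jX^{p^j}$, where $m_j=0$ for $j<0$, $m_0=1$, and $pm_j=\sum_{i=1}^nx_i\varphi^i(m_{j-i})$ for $j>0$. Define the vector $w^{\LT}$ by $w_i^{\LT}=\lim_kp^{k+1}m_{nk+i}$ for $1\leq i\leq n$. Passing to the limit in the recursion gives
\begin{equation}\label{functional}
w^{\LT}=\frac1p\sum_{i=1}^nx_i\Phi^i(w^{\LT}),\qquad w^{\LT}(0)=b_n.
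\end{equation}
We use the following fact from \cite{DH} and \cite{GH}: the vector $w^{\LT}$ lies in $\OO^n$, and $G$ acts on the Cartier coordinates $u\,w^{\LT}$ by matrix multiplication. That is, if $g$ sends $u$ to $t_g^{-1}u$, with $t_g\in A^\times$, then
\begin{equation}\label{LT equivariance}
\rho^{\LT}_g(w^{\LT})=t_g\,w^{\LT}g.
\end{equation}
This equation fixes our identification of $\Aut(\mathbb{G})$ with $\DD\cap GL_n(W)$. Section 2 of \cite{Salch} writes it out for $n=2$.

We will also use Taylor's formula. Let $\phi,\phi'$ be continuous ring endomorphisms of $A$ which agree on $W$, with $\phi'(x_l)=\phi(x_l)+pz_l$ and $z_l\in A$. Then for $s\in\OO^n$,
\begin{equation}\label{taylor}
\phi'(s)=\sum_{k\in\mathbb{N}^d}\frac{p^{|k|}}{k!}\,z^k\,\phi(\partial^ks).
\end{equation}
Since $p$ is odd, the numbers $p^{|k|}/k!$ tend to zero, and they lie in $p^2\Zp$ for $|k|\geq2$. So if $\HH\subset\OO^n$ is a finite free $A$-module stable under the $\partial_l$, and $s\in\HH$, then $\phi'(s)-\phi(s)\in pA\phi(\HH)$.

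\section{The ramification of the Lubin--Tate action}

Suppose an automorphism $\phi$ satisfies $\phi(x_l)=x_l(1+z_l)$ with $z_l=O(e)$ and $e>0$, either on $R$ for $\nu$ or on $A$ for $\nu_P$. Evaluating on monomials gives
\begin{equation}\label{first order}
\phi=1+\sum_lz_lD_l+O(2e).
\end{equation}
If $\phi'$ is another such automorphism, and $z'_l-z_l=O(e')$ for all $l$, then in the same way $\phi'-\phi=O(e')$.

\begin{lemma}\label{transfer}
Let $\rho$ be any action and let $r\geq2$. Then $\Xi_r$ is pure of valuation $e_r$ for $\nu_{P_r}$ if and only if $\overline{\Xi}_r$ is pure of valuation $e_r$ for $\nu$.
\end{lemma}
\begin{proof}
Lift $\overline{\Xi}_r$ to a matrix $T$ using Teichm\"uller coefficients. Then $\Xi_r=T+O(P_r-\lambda_1)$, and $P_r-\lambda_1>e_r$. The entries of $T$ and of $\overline{\Xi}_r$ have the same valuations. If these are at least $e_r$, then every monomial in $\det T$ has weight at least $de_r$. In that case $\nu_{P_r}(\det T)=de_r$ exactly when $\nu(\det\overline{\Xi}_r)=de_r$.
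\end{proof}

\begin{proposition}\label{LT ramification}
The action $\rho^{\LT}$ agrees with the linear action modulo $(p)+(x)^p$. Its matrices $\overline{\Xi}_r$ are pure of valuation $e_r$ for all $r\geq2$.
\end{proposition}
\begin{proof}
Write $w=w^{\LT}$ and $\varepsilon_i=\Phi^i(w)/p$ for $1\leq i\leq n$. Let $E$ be the matrix with rows $\varepsilon_i$, and let $\HH$ be their $A$-span. By \eqref{functional} we have $w=\sum x_i\varepsilon_i$, so $\Phi\varepsilon_n=p\varepsilon_1-\sum_{i<n}x_i^p\varepsilon_{i+1}$. Hence $\HH$ is $\Phi$-stable, and
\[E=(1+N_1)\,\Pi^{-1}\varphi(E)\Pi,\]
where the only nonzero entries of $N_1$ are $x_a^p/p$ in position $(1,a+1)$, for $1\leq a\leq d$. Since $E(0)=1$, we get
\begin{equation}\label{product}
E=(1+N_1)(1+N_2)\cdots,\qquad N_m=\Pi^{1-m}\varphi^{m-1}(N_1)\Pi^{m-1}.
\end{equation}
The nonzero entries of $N_m$ lie in the row $i\equiv m\bmod n$. They are $x_a^{p^m}/p$ in column $i+a$ if $i+a\leq n$, and $x_a^{p^m}$ in column $i+a-n$ otherwise. In particular $\det E=1$ and $E\equiv1$ modulo $(x)^p$.

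Differentiating \eqref{functional} gives
\begin{equation}\label{KS}
\partial_lw=\varepsilon_l+\sum_{i=1}^np^{i-1}x_ix_l^{p^i-1}\Phi^i(\partial_lw).
\end{equation}
Iterating this equation shows that $\partial_lw\in\HH$. It follows that $\HH$ is stable under the $\partial_l$ and has basis $w,\partial_1w,\dots,\partial_dw$.

Let $\phi$ be the automorphism obtained from $\rho^{\LT}_g$ by deleting the constant terms of the series $\rho_g^{\LT}(x_l)$; these constant terms are divisible by $p$. By \eqref{LT equivariance} and \eqref{taylor}, $\phi(w)\equiv t_gwg$ modulo $p\phi(\HH)$. Modulo $(x)^p$ we have $\HH=A^n$ and $w=\tilde x$. This proves the first assertion.

For the second assertion put $\eta_i=x_i\varepsilon_i$. Since $w=\sum\eta_i$, the bases $(\eta_1,\dots,\eta_n)$ and $(w,\eta_1,\dots,\eta_d)$ differ by an element of $GL_n(\mathbb{Z})$. Let $X_a$ and $Y_a$ be the matrices of right multiplication by $\gamma_a$ in these two bases, with $Y_a$ indexed from $0$ to $d$. Let $S(P,v)$ be the following statement about $\nu_P$: each $Y_a$ is $O(v)$, and the matrix $((Y_a)_{0j})_{1\leq a,j\leq d}$ is pure of valuation $v$.

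We claim that $S(P,0)$ holds for $P<(p-1)c$. Conjugate \eqref{product} by $\diag(x_1,\dots,x_n)$. An entry of $N_m$ of the first kind acquires valuation
\[\lambda_i-\lambda_{i+a}+p^m\lambda_a-P\geq p^i(p^n-1)-P>0.\]
An entry of the second kind acquires valuation at least $p\lambda_d-\lambda_1>0$. These valuations tend to infinity with $m$. Thus $X_a-\gamma_a$ has positive valuation, and $(Y_a)_{0j}$ is congruent to $\sigma^j\gamma_a-\gamma_a$. The determinant of these numbers is a unit, because $1,\gamma_1,\dots,\gamma_d$ is a basis of the unramified extension $W/\Zp$. This proves the claim.

Next we claim that, for $P>(p-1)c$,
\begin{equation}\label{step}
S(P/p,v)\quad\text{implies}\quad S\big(P,\ pv+(p-1)c-P\big).
\end{equation}
We have $\Phi w=\delta_0\eta_1$ and $\Phi\eta_j=\delta_j\eta_{j+1}$, where $\delta_0=p/x_1$ and $\delta_j=x_j^p/x_{j+1}$. As $\gamma_a$ commutes with $\Phi$,
\[(X_a)_{i+1,j+1}=\delta_i^{-1}\varphi\big((Y_a)_{ij}\big)\delta_j.\]
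For every $j\geq1$ we have $\nu_P(\delta_j/\delta_0)=(p-1)c-P<0$. So the entries $(X_a)_{1,j+1}$ with $j\geq1$ form a pure matrix of the asserted valuation, and all other entries of the $X_a$ have larger valuation. The leading part of $w\gamma_a$ is therefore $\sum_{j\geq1}(X_a)_{1,j+1}\eta_{j+1}$. Modulo $w$, the families $(\eta_2,\dots,\eta_n)$ and $(\eta_1,\dots,\eta_d)$ differ by an element of $GL_d(\mathbb{Z})$. This proves \eqref{step}.

Now let $P=P_r$. Then $P/p^r<(p-1)c<P/p^{r-1}$, so $r$ applications of \eqref{step} give $S(P,e_r-rP)$.

We check that $D_lw-\eta_l$ has positive valuation in the basis $\eta$. Elements of $px_l\HH$ have valuation at least $P-\lambda_1>0$, so we may work in $\HH/p$. There \eqref{KS} reads $D_lw=\eta_l+x_1\Phi(D_lw)$, and $\nu(x_1\Phi s)\geq p\nu(s)+(p-1)c$ for all $s$. The right side exceeds $\nu(s)$ when $\nu(s)>-c$. Since $\nu(D_lw)\geq-\lambda_1>-c$, we get $\nu(D_lw)=0$, and then $\nu(D_lw-\eta_l)>0$.

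Define a derivation $\xi_a=\sum_l\xi_{al}D_l$ by requiring $\xi_aw\equiv p^rw\gamma_a$ modulo $w$. We have shown that $(\xi_{al})$ is pure of valuation $e_r$. As $e_r>P/(p-1)$, the series $\exp\xi_a$ converges, and $\exp\xi_a-1-\xi_a$ has valuation greater than $e_r$. Both $\exp\xi_a$ and $\rho^{\LT}_{g_{a,r}}$ fix the origin, which is the canonical lift of $\mathbb{G}$. They multiply the formal coordinates $w_l/w_n$ by the same constants, so they are equal. Hence $\Xi_r$ is pure of valuation $e_r$, and Lemma \ref{transfer} finishes the proof.
\end{proof}

\section{From two ramification conditions to all of them}\label{sec persistence}

\begin{proposition}\label{persistence}
If an action satisfies {\rm(R2)}, then $\overline{\Xi}_r$ is pure of valuation $e_r$ for every $r\geq2$.
\end{proposition}
\begin{proof}
We work with operators on $\Frac R$. Assume the statement for $r$ and $r+1$, and put $e=e_r$ and $e'=e_{r+1}$. Let $\xi_a=\sum_l(\overline{\Xi}_r)_{al}D_l$ and $\xi_a'=\sum_l(\overline{\Xi}_{r+1})_{al}D_l$. The matrix $C=\overline{\Xi}_{r+1}\overline{\Xi}_r^{\,-1}$ is pure of valuation $e'-e$, and $\xi'_a=\sum_mC_{am}\xi_m$.

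By \eqref{first order},
\[\rho_{g_{a,r}}-1=\xi_a+O(2e),\qquad\rho_{g_{a,r+1}}-1=\xi'_a+O(2e').\]
These automorphisms commute with one another, so $[\xi_a,\xi_b]=O(3e)$ and $[\xi_b,\xi'_a]=O(2e+e')$. Expanding the second bracket gives $\sum_m\xi_b(C_{am})\xi_m=O(2e+e')$. By purity, $\xi_b(C_{am})=O(e+e')$.

Consider a product of $p$ entries of $C$ and $p$ of the operators $\xi_m$. By these estimates, interchanging two adjacent factors changes it by $O(pe'+e)$. We are in characteristic $p$, so
\[ (\xi'_a)^p=\sum_mC_{am}^p\,\xi_m^p+O(pe'+e).\]
Also $\rho_{g_{m,r+1}}-1=(\rho_{g_{m,r}}-1)^p$, which gives
\begin{equation}\label{pth power}
\xi_m^p=\xi'_m+O\big((p+1)e\big).
\end{equation}
Similarly $\rho_{g_{a,r+2}}-1=(\xi_a')^p+O((p+1)e')$. Write $C^{(p)}$ for the entrywise $p$th power of $C$. Combining the last three estimates gives
\[\overline{\Xi}_{r+2}=C^{(p)}\,\overline{\Xi}_{r+1}+O(pe'+e).\]
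The first term is pure of valuation $p(e'-e)+e'=pe'+(p-1)c=e_{r+2}$. The error has larger valuation, because $e\geq e_2>(p-1)c$.
\end{proof}

\section{From an action to its Cartier coordinates}\label{sec periods}

For $w\in\OO^n$, let $M(w)$ be the matrix with rows $w,\partial_1w,\dots,\partial_dw$. Let $\HH(w)$ be the $A$-span of these rows.

\begin{definition}
A \emph{period vector} for an action $\rho$ is a vector $w\in\OO^n$ such that $\det M(w)$ is a nonzero constant and, for each $g\in G$, we have $\rho_g(w)=t_g\,wg$ for some $t_g\in A^\times$.
\end{definition}

Put $g*s=\rho_g(s)g^{-1}$. Differentiating the defining equation and taking determinants gives
\begin{equation}\label{star}
g*w=t_gw,\qquad\sum_m\partial_l(\rho_gx_m)\,(g*\partial_mw)=\partial_l(t_gw),\qquad t_g^n\det g=\det\big(\partial_l(\rho_gx_m)\big).
\end{equation}
In particular $g*\HH(w)=\HH(w)$. Multiplying any vector $w$ by a unit $t$ multiplies $\det M(w)$ by $t^n$. Since $p\nmid n$, a determinant in $K^\times A^\times$ can always be made constant in this way.

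Every action has a derivative. On each closed polydisc in $\mathbb{D}$, an open subgroup of $G$ acts by operators congruent to $1$ modulo $p^2$, continuously in the operator norm. Such a representation is analytic \cite[III, \S8.1]{Bourbaki}. We obtain derivations
\[\xi_\gamma=p^{-m}\log\rho_{\exp(p^m\gamma)}\qquad(\gamma\in\DD,\ m\gg0)\]
of $\OO$. They satisfy $\rho_g\xi_\gamma\rho_g^{-1}=\xi_{g\gamma g^{-1}}$, and they extend linearly to an action of the Lie algebra $\DD\otimes K=\mathfrak{gl}_n(K)$. For a period vector there are functions $\tau_\gamma\in\OO$ with
\begin{equation}\label{infinitesimal}
(\xi_\gamma+\tau_\gamma)w=w\gamma.
\end{equation}

Let $\mu\subset W^\times$ be the group of roots of unity. Call an action \emph{diagonalized} if $\rho_\alpha(x_l)=\alpha^{p^l-1}x_l$ for all $\alpha\in\mu$.

\begin{lemma}\label{diagonalize}
An action satisfying {\rm(R1)} and {\rm(R2)} is conjugate to a diagonalized action satisfying {\rm(R1)} and {\rm(R2)}.
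\end{lemma}
\begin{proof}
Use the coordinates $x'_l=|\mu|^{-1}\sum_{\alpha\in\mu}\alpha^{1-p^l}\rho_\alpha(x_l)$. By (R1) we have $x_l'\equiv x_l$ modulo $\mm^3$ in $R$, so (R1) is preserved. Since $3\lambda_d>\lambda_1$, the valuation $\nu$ is unchanged, and the matrix $(D_mx'_l/x'_l)$ is congruent to the identity. By \eqref{first order}, (R2) is preserved.
\end{proof}

\begin{proposition}\label{periods}
An action satisfying {\rm(R1)} and {\rm(R2)} has a period vector $w$. If the action is diagonalized, we can arrange that $w(0)=b_n$ and $\partial_lw(0)\in K^\times b_l$.
\end{proposition}
\begin{proof}
By Lemma \ref{diagonalize} we may assume that the action is diagonalized. Proposition \ref{persistence} shows that $\xi_{\gamma_1}\neq0$, so the simple Lie algebra $\mathfrak{sl}_n$ acts faithfully.

Let $z$ be a point of $\mathbb{D}$ over $\overline K$, with stabilizer $\mathfrak{p}_z\subset\mathfrak{sl}_n$. Its codimension is at most $n-1$. Suppose $\mathfrak{p}_z=\mathfrak{sl}_n$. The cotangent space at $z$ has dimension less than $n$, so $\mathfrak{sl}_n$ acts trivially on it. By semisimplicity $\mathfrak{sl}_n$ then acts trivially on all jets at $z$, contradicting faithfulness. So $\mathfrak{p}_z$ is proper. It is classical that a proper subalgebra of $\mathfrak{sl}_n$ of codimension at most $n-1$ is the stabilizer of a line or of a hyperplane (see \cite{Dynkin}). Hence $\mathfrak{sl}_n$ spans every tangent space of $\mathbb{D}$. The assignment $z\mapsto\mathfrak{p}_z$ is then a $G$-equivariant \'etale map $\pi$ from $\mathbb{D}$ to the projective space of row vectors, or to its dual. For $n=2$ these two spaces are the same.

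The origin is fixed by $\mu$, so it maps to a coordinate point, say the $j$th. The characters of $\mu$ on the cotangent space there are $\alpha^{p^i-p^j}$ for $i\neq j$, or their inverses in the dual case. They must be the characters $\alpha^{p^l-1}$ for $1\leq l\leq d$. As $p$ is odd, the class of $p^a+p^b$ modulo $p^n-1$ determines the multiset $\{a,b\}$ in $\mathbb{Z}/n$. In the dual case this forces every $i\neq j$ to equal $n$, which is impossible for $n>2$. In the other case it forces $j=n$.

Functions on a closed polydisc form a factorial ring, after a finite extension of $K$. So on each closed polydisc $\pi$ is given by a vector $w$ of functions without common zeros. Since $\pi$ is \'etale, $\det M(w)$ is a unit. As $p\nmid n$, this unit is a constant times an $n$th power. Thus there is exactly one choice of $w$ with constant determinant and $w_n(0)=1$. By uniqueness these choices glue to a vector $w\in\OO^n$.

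Equivariance of $\pi$ gives $\rho_g(w)=t_gwg$ with $t_g\in\OO^\times$. The last equation of \eqref{star} gives $t_g^n\in A^\times$, so $t_g\in A^\times$. For $\alpha\in\mu$ it shows that $t_\alpha$ is constant, and evaluation at the origin gives $t_\alpha=\alpha^{-1}$. So $\mu$ acts on $w_i$ by $\alpha^{p^i-1}$. This gives the statement about $\partial_lw(0)$.
\end{proof}

\section{The differential equation of the Cartier coordinates}\label{sec ode}

From now on all actions are assumed to satisfy (R1) and (R2). Let $w$ be a period vector, and let $\Gamma_j$ be the matrix of $D_j$ in the basis $(w,D_1w,\dots,D_dw)$. We will approximate $\Gamma_j$ by an expression which involves only the action.

Let $\xi$ be an invertible $d\times d$ matrix over $\Frac\OO$ or $\Frac R$. Put
\[\Omega_j=\xi^{-1}D_j(\xi),\qquad\kappa_j=-\frac{1+\tr\Omega_j}{n},\qquad s_0=w,\qquad s_l=D_lw+\kappa_lw.\]
Define operators $\nabla_j$, satisfying the Leibniz rule for $D_j$, by
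\begin{equation}\label{model}
\nabla_js_0=s_j-\kappa_js_0,\qquad\nabla_js_l=-\kappa_js_l-\sum_m(\Omega_j)_{lm}s_m\quad(l\geq1).
\end{equation}
Let $\Gamma_j[\xi]$ be the matrix of $\nabla_j$ in the basis $(w,D_1w,\dots,D_dw)$. Its entries are universal polynomials over $\mathbb{Z}[1/n]$ in the entries of the $\Omega_i$ and their derivatives. So if $\xi$ is pure of valuation $e$, and $\xi'=\xi+O(e+\delta)$ with $\delta>0$, then
\begin{equation}\label{stability}
\Gamma_j[\xi]=O(0),\qquad\Gamma_j[\xi']=\Gamma_j[\xi]+O(\delta).
\end{equation}

\begin{lemma}\label{boundary}
Let $r\geq2$, and use the valuation $\nu_P$ with $P=P_r$. Write $\xi_{p^r\gamma_a}=\sum_l\xi_{al}D_l$. Then $\xi=\Xi_r+O(\frac32e_r)$, the matrix $\xi$ is pure of valuation $e_r$, and
\[\Gamma_j=\Gamma_j[\xi]+O(rP-e_r).\]
\end{lemma}
\begin{proof}
Put $e=e_r$. By Proposition \ref{persistence} and Lemma \ref{transfer}, $\Xi_r$ is pure of valuation $e$. We have $\xi_{p^r\gamma_a}=\log\rho_{g_{a,r}}$, and $ke-v_p(k)P\geq\frac32e$ for $k\geq2$. This gives the first two assertions.

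Put $\beta_a=p^r\gamma_a$. Define $\kappa^\circ_l$ by $\tau_{\beta_a}=\sum_l\xi_{al}\kappa^\circ_l$, and put $s^\circ_0=w$ and $s^\circ_l=D_lw+\kappa^\circ_lw$. By \eqref{infinitesimal},
\[ w\beta_a=\sum_l\xi_{al}s^\circ_l,\qquad\sum_j\xi_{bj}(D_j+\kappa^\circ_j)(w\beta_a)=w\beta_b\beta_a.\]
The product $\beta_b\beta_a$ lies in $p^{2r}\Zp+p^r\sum_m\Zp\beta_m$. So $w\beta_b\beta_a$ is $O(rP+e)$ in the basis $s^\circ$. Multiplying twice by $\xi^{-1}$, we find that $D_j$ satisfies \eqref{model} up to $O(rP-e)$, with $s^\circ,\kappa^\circ$ in place of $s,\kappa$.

The determinant of the basis $s^\circ$ is a constant times $x_1\cdots x_d$. So the matrix of $D_j$ in this basis has trace $1$. This gives $-n\kappa_j^\circ-\tr\Omega_j=1+O(rP-e)$, that is, $\kappa_j^\circ=\kappa_j+O(rP-e)$. The lemma follows.
\end{proof}

\begin{proposition}\label{integrality}
Let $w$ be a period vector for $\rho$.
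\begin{enumerate}
\item The module $\HH(w)$ is stable under the $\partial_j$.
\item Let $w'$ be a period vector for an action $\rho'$ with $\rho'\equiv\rho$ modulo $p^m$, where $m\geq1$. Then the matrices of $\partial_j$ in the bases $M(w)$ and $M(w')$ are congruent modulo $p^m$.
\item Over $\Frac R$ we have $\overline{\Gamma}_j=\Gamma_j[\overline{\Xi}_r]+O(\frac12e_r)$ for all $r\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The entries of $\partial_jM(w)\cdot M(w)^{-1}$ lie in $\OO$. They differ from those of $\Gamma_j$ by fixed Laurent monomial factors and integer summands. By Lemma \ref{boundary} and \eqref{stability}, $\Gamma_j=O(0)$ for every $\nu_{P_r}$. The criterion in Section \ref{conventions} gives (1).

For (2), take $r\geq\max(m,2)$ and $P=P_r$. Then $\rho'_{g_{a,r}}-\rho_{g_{a,r}}=O(mP-\lambda_1)$. Since $(k-1)e_r\geq v_p(k)P$ for all $k\geq1$, the logarithms also differ by $O(mP-\lambda_1)$. By Lemma \ref{boundary} and \eqref{stability},
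\[\Gamma_j'-\Gamma_j=O(mP-e_r-\lambda_1)=O\big((m-\tfrac23)P-\lambda_1\big).\]
The same criterion gives (2), as $\lceil m-\frac23\rceil=m$.

For (3), the same two results give $\Gamma_j=\Gamma_j[\Xi_r]+O(\frac12e_r)$ for $\nu_{P_r}$. The denominators in this relation are monomials and powers of $\det\Xi_r$. Their valuations do not change on reduction modulo $p$, so the estimate survives reduction.
\end{proof}

\section{The $p$-curvature}\label{sec curvature}

Let $w$ be a period vector and put $\overline{\HH}=\HH(w)/p$. This module carries an integrable connection $\nabla$. Its $p$-curvature $\psi(\eta)=\nabla_\eta^p-\nabla_{\eta^p}$ is an $R$-linear endomorphism for each derivation $\eta$. It commutes with $\nabla$, is additive in $\eta$, and satisfies $\psi(f\eta)=f^p\psi(\eta)$ \cite[\S5]{Katz}. Put $\psi_l=\psi(\partial_l)$. The common kernel of the $\psi_l$ and the sum of their images do not depend on coordinates, so both are stable under the operators $g*$.

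\begin{proposition}\label{curvature}
We have $\psi_i\psi_j=0$ for all $i,j$. The vectors $\partial_1w,\psi_1(\partial_1w),\dots,\psi_d(\partial_1w)$ form a basis of $\overline{\HH}$.
\end{proposition}
\begin{proof}
We first calculate with the operators \eqref{model} for $\xi=\overline{\Xi}_r$, extended linearly to all derivations of $\Frac R$. Write $\psi^{(r)}(\eta)$ for the resulting operator $\nabla_\eta^p-\nabla_{\eta^p}$. By Proposition \ref{integrality}(3), if $\eta=O(e)$ then
\begin{equation}\label{psi approx}
\psi(\eta)=\psi^{(r)}(\eta)+O(pe+\tfrac12e_r).
\end{equation}

Choose an integer $n'$ with $nn'\equiv1\bmod p$, and put $f=(x_1\cdots x_d\det\xi)^{-n'}$. Then $D_jf=\kappa_jf$. With $y_a=\sum_l\xi_{al}s_l$, the equations \eqref{model} become
\[\nabla_j(fw)=fs_j,\qquad\nabla_j(fy_a)=0.\]
So every $\psi^{(r)}(\eta)$ kills the hyperplane spanned by the $y_a$ and has image inside it. Let $r$ tend to infinity in \eqref{psi approx}. We conclude that $\psi_i\psi_j=0$, and that the map $(\psi_1,\dots,\psi_d)\colon\overline{\HH}\to\overline{\HH}^{\,d}$ has rank at most one.

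For $\xi_a=\sum_l\xi_{al}D_l$ we have $\nabla_{\xi_a}(fw)=fy_a$, so $\psi^{(r)}(\xi_a)(fw)=-\nabla_{\xi_a^p}(fw)$. By \eqref{pth power} and \eqref{psi approx},
\[\sum_l\xi_{al}^p\,\psi(D_l)w=-\sum_l(\overline{\Xi}_{r+1})_{al}\,s_l+O(pe_r+\tfrac12e_r).\]
We have $\frac12e_r>(p-1)c=e_{r+1}-pe_r$. So the matrix expressing the $\psi(D_l)w$ in terms of the $D_mw$, modulo $w$, is pure of valuation $(p-1)c$. Let $\Delta\in R$ be the determinant of $(w,\psi_1w,\dots,\psi_dw)$ in the basis $M(w)$. Since $\psi(D_l)=x_l^p\psi_l$ and $\sum_l\lambda_l=np^n-c$, we obtain
\begin{equation}\label{Delta}
\nu(\Delta)=d(p-1)c-(p-1)\sum_l\lambda_l=n\lambda_1.
\end{equation}

In particular the rank above is exactly one. As $R$ is factorial, we can write $\psi_l(s)=\ell(s)z_l$. Here $\ell\colon\overline{\HH}\to R$ is a linear form whose coefficients have no common factor, and $z_l\in\ker\ell$. The linear form $\det(-,z_1,\dots,z_d)$ equals $\delta\ell$ for some $\delta\in R$. Hence
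\begin{equation}\label{det formula}
\det(s,\psi_1s,\dots,\psi_ds)=\delta\,\ell(s)^n\qquad\text{for all }s.
\end{equation}
Put $a=\ell(w)$. By \eqref{Delta}, $\nu(a)\leq\lambda_1<2\lambda_d$, so $a\notin\mm^2$.

The kernel of $\ell$ is stable under the connection. Since the coefficients of $\ell$ have no common factor, its covariant derivatives lie in $R\ell$. Evaluating them on $w$ gives
\begin{equation}\label{da}
\partial_la\equiv\ell(\partial_lw)\mod aR.
\end{equation}
If $\ell$ vanished modulo $\mm$, this would give $a\in\mm^2$. So $\ell$ defines a $G$-stable hyperplane in $\overline{\HH}/\mm$.

By \eqref{star}, the action of $G$ on $\overline{\HH}/\mm$ depends, up to scalars, only on $\rho$ modulo $(p)+(x)^3$. By (R1) we can compute it from the linear action and its period vector $\tilde x$. It is therefore $s\mapsto sg^{-1}$ on row vectors modulo $p$, with $\partial_lw=b_l$ and $w=b_n$. The element $1+\Pi$ acts as a single Jordan block. Its only stable hyperplane is spanned by $b_2,\dots,b_n$.

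Thus $\ell(\partial_1w)$ is a unit, while $a$ and the $\ell(\partial_lw)$ with $l\geq2$ lie in $\mm$. By \eqref{da}, $a$ is congruent modulo $\mm^2$ to a nonzero multiple of $x_1$. So $\nu(a)=\lambda_1$, and $\delta$ is a unit by \eqref{Delta}. Now take $s=\partial_1w$ in \eqref{det formula}.
\end{proof}

\section{Frobenius descent for actions}\label{sec descent}

\begin{lemma}\label{move}
Suppose $w\in\OO^n$ has $\det M(w)\neq0$, and $\HH(w)$ is stable under the $\partial_l$. Let $w'\in A^\times w+p\HH(w)$. Then $w'=t\,h(w)$ for a unique unit $t\in A^\times$ and a unique automorphism $h$ of $A$ which is the identity modulo $p$.
\end{lemma}
\begin{proof}
Let $h(x_l)=x_l+pz_l$. By \eqref{taylor},
\begin{equation}\label{move formula}
h(w)=\big(1+p^2F_0(z)\big)w+p\sum_l\big(z_l+pF_l(z)\big)\partial_lw,
\end{equation}
where the $F_i$ are power series over $A$, without constant term, whose coefficients tend to zero $p$-adically. Given $y\in A^d$, the equations $z_l+pF_l(z)=(1+p^2F_0(z))y_l$ have a unique solution $z\in A^d$ by successive approximation.
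\end{proof}

Let $U$ be the operator on $K[[x]]$ which keeps the monomials in $x_1^p,\dots,x_d^p$ and kills the others. Given a period vector $w$, define $w_1\in\OO^n$ by
\[\Phi(w_1)=p\,U(\partial_1w).\]
(From here on, a subscript on $w$ counts descents and does not denote a component.)

\begin{proposition}\label{descent}
Let $w$ be a period vector for $\rho$. After multiplication by a unique element of $1+(x)A$, the vector $w_1$ is a period vector for an action $\rho_1$ with $\rho_1\equiv\rho$ modulo $p$. Moreover
\begin{equation}\label{factorization}
M(w)=T\,\diag(p^{-1},1,\dots,1)\,\Phi\big(M(w_1)\big)\qquad\text{with }T\in GL_n(A).
\end{equation}
\end{proposition}
\begin{proof}
Write $M=M(w)$ and $\HH=\HH(w)$. We have
\begin{equation}\label{projector}
U=\prod_{l=1}^d\ \sum_{k\geq0}\frac{c_k}{k!}\,x_l^k\partial_l^k,\qquad c_k=\frac1p\sum_{\zeta^p=1}(\zeta-1)^k\in\mathbb{Z}.
\end{equation}
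Here $c_0=1$. For $k\geq1$ we have $v_p(c_k)\geq\lceil\frac{k}{p-1}\rceil-1\geq v_p(k!)$. So $UM=QM$ with $Q\in M_n(A)$ and $Q(0)=1$.

Let $\HH^\flat$ be the span of the rows of $UM$ over $\varphi(A)=W[[x_1^p,\dots,x_d^p]]$. The operators $\theta_l=x_l^{1-p}\partial_l$ preserve $K[[x_1^p,\dots,x_d^p]]^n$, and the $\partial_l$ preserve $\HH=A\HH^\flat$. It follows that the $\theta_l$ preserve $\HH^\flat$. They commute, and modulo $p$ they are $\varphi(A)$-linear. On $\HH^\flat/p$, Jacobson's formula gives
\[\psi_l=-\theta_l\big(1-x_l^{p(p-1)}\theta_l^{p-1}\big).\]
Put $y=U(\partial_1w)$. Proposition \ref{curvature} now says that $y,\theta_1y,\dots,\theta_dy$ is a basis of $\HH^\flat$, and that $\theta_i\theta_jy\in p\HH^\flat$.

We have $\Phi(w_1)=py$ and $\Phi(\partial_lw_1)=\theta_ly$. This proves \eqref{factorization} and shows that $\det M(w_1)\in K^\times A^\times$. Write
\[\partial_i\partial_jw_1=a_0w_1+\sum_{l\geq1}a_l\partial_lw_1,\qquad a_l\in\OO.\]
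Since $\Phi(\partial_i\partial_jw_1)=\theta_i\theta_jy/p\in\HH^\flat$, we get $a_l\in A$ for $l\geq1$. For a nonzero component $f$ of $w_1$ we have $a_0=(\partial_i\partial_jf-\sum a_l\partial_lf)/f$. So $\nu_P(a_0)\geq-2\lambda_1$ for all $P$, and $a_0\in A$. Hence $\HH_1=\HH(w_1)$ is stable under the $\partial_l$. We now rescale $w_1$ to make $\det M(w_1)$ constant, and we keep the notation $y=\Phi(w_1)/p$. This changes neither $\HH_1$ nor the form of \eqref{factorization}.

The module $A\Phi(\HH_1)$ is the preimage in $\HH$ of $\sum_l\psi_l(\overline{\HH})$, so it is stable under $g*$. The maps $\varphi\rho_g$ and $\rho_g\varphi$ agree modulo $p$. So for $s\in\HH_1$, formula \eqref{taylor} gives
\[\Phi(g*s)\equiv g*\Phi(s)\mod pA\Phi(\HH_1).\]
It follows that $g*\HH_1=\HH_1$. Taking $s=w_1$ gives $\Phi(g*w_1)\in p\HH$, whence $g*w_1\in A^\times w_1+p\HH_1$.

By Lemma \ref{move}, $g*w_1$ is a unit times $h_g(w_1)$, for a unique automorphism $h_g$ which is the identity modulo $p$. Put $\rho_{1,g}=h_g^{-1}\rho_g$. This is the only automorphism congruent to $\rho_g$ modulo $p$ which sends $w_1$ to a unit multiple of $w_1g$. By this uniqueness, $\rho_1$ is a homomorphism. Each step of its construction is continuous in $g$, so $\rho_1$ is an action.
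\end{proof}

We call $(\rho_1,w_1)$ the \emph{descent} of $(\rho,w)$. Conditions (R1) and (R2) depend only on the reduction modulo $p$, so descent can be iterated.

\begin{proposition}\label{contraction}
Let $w,w'$ be period vectors for actions $\rho,\rho'$ which agree modulo $p^m$, where $m\geq1$. Then the matrices $T,T'$ of \eqref{factorization} agree modulo $p^m$, and the descents $\rho_1,\rho_1'$ agree modulo $p^{m+1}$.
\end{proposition}
\begin{proof}
By Proposition \ref{integrality}(2), the matrices of the $\partial_l$ agree modulo $p^m$. By \eqref{projector}, so do the coordinates of $U(\partial_1w)$ and of the $\theta_lU(\partial_1w)$. The rescaling of $w_1$ is obtained by taking an $n$th root of the normalized determinant of these coordinates, so it preserves the congruence. Thus $T\equiv T'$ modulo $p^m$.

We prove by induction that $\rho_1\equiv\rho_1'$ modulo $p^b$ for $1\leq b\leq m+1$. This is clear for $b=1$. Assume it for some $b\leq m$.

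Fix $g$. The map $\phi=\rho_g^{-1}\varphi\rho_{1,g}$ is congruent to $\varphi$ modulo $p$, say $\phi(x_l)=x_l^p+pz_l$. The equivariance of $w_1$ shows that $\phi(w_1)\Pi$ is a unit times $g^{-1}*\Phi(w_1)$. Expand by \eqref{taylor} and divide by $p$:
\begin{equation}\label{z equation}
y+\sum_lz_l\,\theta_ly+\sum_{|k|\geq2}\frac{p^{|k|-1}}{k!}\,z^k\,\Phi(\partial^kw_1)\ \in\ A^\times\cdot(g^{-1}*y).
\end{equation}
We read this in the basis $(y,\theta_1y,\dots,\theta_dy)$ and compare it with the corresponding equation for $\rho'$.

By Proposition \ref{integrality}(2), applied to the descents, the coordinates of $\Phi(\partial^kw_1)$ and $\Phi(\partial^kw_1')$ agree modulo $p^b$. By \eqref{star}, the matrices of $g^{-1}*$ for the two actions agree modulo $p^m$, up to a scalar $n$th root of unity. Since $T\equiv T'$, the same holds for the coordinates of $g^{-1}*y$ and $g^{-1}*y'$. All coefficients $p^{|k|-1}/k!$ in \eqref{z equation} are divisible by $p$. So taking ratios of coordinates determines $z$ by successive approximation, and $z\equiv z'$ modulo $p^b$.

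Finally,
\[\varphi\rho_{1,g}(x_l)=\rho_g(x_l)^p+p\,\rho_g(z_l).\]
Both terms on the right agree with their primed versions modulo $p^{b+1}$. As $\varphi$ is injective modulo $p^{b+1}$, the induction is complete.
\end{proof}

\section{The proofs of the main theorems}\label{sec proofs}

\begin{proposition}\label{unique lift}
Let $w,w'$ be period vectors for actions $\rho,\rho'$ which agree modulo $p$. Then $aw'\in w+p\HH(w)$ and $a\HH(w')=\HH(w)$ for some $a\in K^\times$. Consequently $\rho$ and $\rho'$ are conjugate by an automorphism which is the identity modulo $p$.
\end{proposition}
\begin{proof}
Let $w_j$ be the $j$th descent of $w$, and put $M_j=M(w_j)$ and $M=M_0$. Let $T_j$ be the matrix in \eqref{factorization} for $w_j$. Iterating \eqref{factorization} gives
\[M=B_j\,\varphi^j(M_j)\,\Pi^j,\qquad B_0=1,\quad B_{j+1}=B_j\,\varphi^j(T_j)\diag(p^{-1},1,\dots,1).\]
The matrices $p^jB_j$ and $B_j^{-1}$ have entries in $A$. We use primes for the same objects attached to $w'$.

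By Proposition \ref{contraction}, $T'_j\equiv T_j$ modulo $p^{j+1}$. Put $I_j=B_j'B_j^{-1}$. Then
\[I_{j+1}-I_j=B'_j\,\varphi^j(T_j'T_j^{-1}-1)\,B_j^{-1}\in pM_n(A),\]
so every $I_j$ lies in the compact group $1+pM_n(A)$. On the other hand, $\varphi^j$ of any series is constant modulo $(x)^{p^j}$. So there are constant matrices $C_j$ with
\[I_j\equiv M'C_jM^{-1}\mod(x)^{p^j}.\]
Pass to a subsequence along which $I_j$ converges. Then $C_j=M'(0)^{-1}I_j(0)M(0)$ converges as well. We obtain $C\in GL_n(K)$ with $M'CM^{-1}\in1+pM_n(A)$. In particular $\HH'C=\HH$, where $\HH=\HH(w)$ and $\HH'=\HH(w')$.

We must show that $C$ is scalar. The matrices $\gamma\in M_n(K)$ with $\HH\gamma\subset\HH[1/p]$ form a $K$-subspace which contains the scalars and is stable under conjugation by $G$. This subspace is therefore $K$ or $M_n(K)$. In the second case \eqref{infinitesimal} would show that $\xi_{\gamma_1}$ has coefficients in $A[1/p]$. That is impossible, since its valuation for $\nu_{P_r}$ is $(\frac23-r)P_r$ by Lemma \ref{boundary}. So the subspace is $K$.

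We have $\rho_g(\HH)=\HH g$. By \eqref{taylor} we also have $\rho_g(\HH')=\rho_g'(\HH')=\HH'g$. Applying $\rho_g$ to $\HH'C=\HH$ gives $\HH C^{-1}gCg^{-1}=\HH$. So $C^{-1}gCg^{-1}$ is a scalar, and by taking determinants it is an $n$th root of unity. Thus $C$ commutes with an open subgroup of $G$. Such a subgroup spans $M_n(K)$, so $C$ is a scalar $a$.

By Lemma \ref{move}, $aw'=t\,h(w)$ with $h$ the identity modulo $p$. The automorphisms $h\rho_gh^{-1}$ and $\rho'_g$ agree modulo $p$, and both send $w'$ to a unit multiple of $w'g$. They are equal by the uniqueness in Lemma \ref{move}.
\end{proof}

\begin{lemma}\label{rigid}
An automorphism $h$ of $A$ which sends $w^{\LT}$ to a multiple of itself is the identity.
\end{lemma}
\begin{proof}
Let $pz\in(pW)^d$ be the vector of constant terms of the $h(x_l)$. Then $w^{\LT}(pz)$ is proportional to $w^{\LT}(0)$. Evaluating \eqref{move formula} at the origin gives equations $z_l+pF_l(z)=0$, whose only solution is $z=0$. So $h$ fixes the origin. It also fixes the ratios of the components of $w^{\LT}$, which include a system of formal coordinates over $K$. Hence $h$ is the identity.
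\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
The first assertion is Proposition \ref{LT ramification}. The last follows from Propositions \ref{periods} and \ref{unique lift}.

Let $\rho$ satisfy (R1) and (R2). By Lemma \ref{diagonalize} we may assume that it is diagonalized. Choose $w$ as in Proposition \ref{periods}, and put $\HH=\HH(w)$. Apply Proposition \ref{unique lift} to $w$ and its descent $w_1$. Since $\det\Pi=\pm p$, equation \eqref{factorization} shows that $\det M(w)$ and $\det M(w_1)$ have the same $p$-adic valuation. So the scalar $a$ is a unit, $\HH(w_1)=\HH$, and $w\in aw_1+p\HH$. Now \eqref{factorization} gives
\begin{equation}\label{frobenius}
\Phi(\HH)\subset\HH,\qquad\Phi(w)\in p\HH.
\end{equation}
By \eqref{taylor}, these two properties persist if we replace $w$ by $t\,h(w)$, for any unit $t$ and any automorphism $h$ of $A$. We will use such replacements to turn $w$ into $w^{\LT}$.

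Evaluating $\HH$ at the origin gives a lattice $\bigoplus_ip^{k_i}Wb_i$ with $k_n=0$. By \eqref{frobenius}, $k_n\leq\dots\leq k_1\leq0$, so all $k_i$ vanish. After multiplying the $x_l$ by units of $W$, we therefore have $w\equiv\tilde x\equiv w^{\LT}$ modulo $(x)^2$.

Suppose that $w\equiv w^{\LT}$ modulo $(x)^N$, with $N\geq2$. The vectors $\Phi^i(w)/p$, for $1\leq i\leq n$, lie in $\HH$ and take the values $b_i$ at the origin. So they form a basis of $\HH$, and $w=\frac1p\sum_ia_i\Phi^i(w)$ with $a_i\in A$. Also $\Phi^i(w)\equiv\Phi^i(w^{\LT})$ modulo $(x)^{pN}$. Subtracting \eqref{functional} gives
\[w-w^{\LT}\equiv\sum_i(a_i-x_i)\,\frac{\Phi^i(w^{\LT})}{p}\mod(x)^{N+1}.\]
It follows that the degree $N$ part $(q_1,\dots,q_n)$ of $w-w^{\LT}$ has coefficients in $W$. Substitute $x_l-q_l$ for $x_l$ in $w$, and multiply by $1-q_n$. The result is congruent to $w^{\LT}$ modulo $(x)^{N+1}$.

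These corrections converge $(x)$-adically. So $t\,h(w)=w^{\LT}$ for some unit $t$ and automorphism $h$. Both $h\rho_gh^{-1}$ and $\rho_g^{\LT}$ send $w^{\LT}$ to a multiple of $w^{\LT}g$, and they are equal by Lemma \ref{rigid}.

For uniqueness, suppose that $h$ commutes with $\rho^{\LT}$. Then a point of $\mathbb{D}$ and its image under $h$ have the same stabilizer in $\mathfrak{sl}_n$. By \eqref{infinitesimal}, this stabilizer determines the line spanned by $w^{\LT}$ at the point. So $h$ is the identity by Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Condition (R1) holds for $\rho$ because it holds for $\rho^{\LT}$. Elements of $\mm^{3p^3}$ have valuation at least
\[3p^3\lambda_d=3p^{n+2}(p-1)\geq\frac{p^{n+4}}{p-1}>cp^3>e_3+\lambda_1.\]
So for $r=2,3$, the matrices $\overline{\Xi}_r$ of $\rho$ and of $\rho^{\LT}$ differ by terms of valuation greater than $e_3$. Thus $\rho$ satisfies (R2), and Theorem \ref{thm B} applies.
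\end{proof}

The graded ring can be recovered from the same data.

\begin{corollary}\label{graded}
Let $\rho$ satisfy {\rm(R1)} and {\rm(R2)}, and let $w$ be a period vector for it, with multipliers $t_g$. Extend $\rho$ to $A[u^{\pm1}]$ by $\rho_g(u)=t_g^{-1}u$, where $u$ has degree $-2$. Then $A[u^{\pm1}]$ is $G$-equivariantly isomorphic to the coefficient ring $E_*$ of Morava $E$-theory. In particular its cohomology is $H^*(G;E_*)$.
\end{corollary}
\begin{proof}
Let $h$ be the conjugating automorphism of Theorem \ref{thm B}. The line spanned by a period vector is determined by the stabilizers in $\mathfrak{sl}_n$. So after scaling $w$ by a constant, we have $t\,h(w)=w^{\LT}$ with $t\in A^\times$. Extend $h$ by $u\mapsto tu$. It then sends $uw$ to $uw^{\LT}$, and $G$ acts on each of these vectors by right multiplication. Hence the extension is equivariant.
\end{proof}

\end{document}
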